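\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{An Erd\H{o}s--Szekeres bound for the degeneracy and treewidth of\\ $C_{\geq t}$-free graphs with no large complete bipartite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Bousquet, Pilipczuk, Rz\k{a}\.zewski, Thomass\'e, and Walczak proved that graphs with no induced cycle on $t$ or more vertices and no $K_{\ell,\ell}$ subgraph have degeneracy at most $\ell^{f(t)}$. Hunter, Milojevi\'c, Sudakov, and Tomon later obtained $f(t)=\Oh(t)$ for large $\ell$.
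We show that the degeneracy is $\Oh(t^{7/2})\binom{\ell+t-3}{\ell}$ for all $t\geq5$ and $\ell\geq2$, and that it is $o(\ell^{t-3})$ when $t$ is fixed.
Random graphs show that for fixed $t$ the exponent cannot be smaller than $(t-3)/2$. They also show that the first bound is optimal up to an absolute constant factor in the exponent, for all $t\geq 5$ and $\ell\geq3$.
Finally, we prove that in the absence of long induced cycles the treewidth is linear in the degeneracy, so the same exponents hold for treewidth.
The factor of two between $t-3$ and $(t-3)/2$ remains open.
\end{abstract}

\section{Introduction}

The \emph{degeneracy} of a graph $G$ is the least $d$ such that each nonempty induced subgraph of $G$ has minimum degree at most $d$. It is at least $\chi(G)-1$ and at most the treewidth of $G$.
We call $G$ \emph{$C_{\geq t}$-free} if all its induced cycles have fewer than $t$ vertices, and \emph{$P_t$-free} if all its induced paths do. Thus a $P_{t-1}$-free graph is $C_{\geq t}$-free.

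Chudnovsky, Scott, and Seymour~\cite{CSS} proved that the chromatic number of a $C_{\geq t}$-free graph is bounded in terms of $t$ and its clique number. It is not known whether the dependence on the clique number is polynomial.
Bonamy, Bousquet, Pilipczuk, Rz\k{a}\.zewski, Thomass\'e, and Walczak~\cite{BBPRTW} showed that it becomes polynomial, even for degeneracy, once cliques are replaced with bicliques.
Let $D(t,\ell)$ be the largest degeneracy of a $C_{\geq t}$-free graph with no $K_{\ell,\ell}$ subgraph (induced or not). The main theorem of~\cite{BBPRTW} states that $D(t,\ell)\leq\ell^{f(t)}$ for some function $f$, which in their proof grows at least exponentially.

This has been improved several times. Scott, Seymour, and Spirkl~\cite{SSS} gave a shorter proof, with $f(t)=7(t-1)^{t-1}$.
Gir\~ao and Hunter~\cite{GH} and Bourneuf, Buci\'c, Cook, and Davies~\cite{BBCD} extended the theorem to graphs with no induced subdivision of a fixed graph, and the bound of~\cite{GH} has exponent $\Oh(t^2)$.
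To our knowledge, the best result so far is due to Hunter, Milojevi\'c, Sudakov, and Tomon~\cite{HMST1}, who proved that $D(t,\ell)=\ell^{\Theta(t)}$ when $\ell$ is large in terms of $t$. They do not specify the constant in the upper bound. Their result on dense graphs, combined with their later theorem in~\cite{HMST2}, gives the exponent $8t+\Oh(1)$.

Our main result lowers the exponent to $t-3$ and requires no relation between $t$ and $\ell$. We omit the case $t=4$, which is that of chordal graphs.

\begin{theorem}\label{thm:main}
For all $t\geq5$ and $\ell\geq2$,
\[
D(t,\ell)\leq 144\,t^{7/2}\binom{\ell+t-3}{\ell}
\qquad\text{and}\qquad
D(t,\ell)\leq 132\,t^2\,\ell\left(\frac{4\ell}{\ln \ell}\right)^{t-4}.
\]
\end{theorem}

In particular, $D(t,\ell)\leq\ell^{t-3}$ for fixed $t$ and all large $\ell$. A standard random construction, which refines the one in~\cite{HMST1}, gives half of this exponent.

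\begin{theorem}\label{thm:lower}
For fixed $t\geq5$, we have $D(t,\ell)=\Omega\bigl((\ell/\log\ell)^{(t-3)/2}\bigr)$. Moreover, there is an absolute constant $c>0$ such that $D(t,\ell)\geq\binom{\ell+t-3}{\ell}^{c}$ for all $t\geq5$ and $\ell\geq3$. Both bounds are witnessed by $P_{t-1}$-free graphs.
\end{theorem}

Next we turn to treewidth. Gartland \emph{et al.}~\cite{GLPPR} bounded the treewidth of $C_{\geq t}$-free graphs of degeneracy $d$ by $(dt)^{\Oh(t)}$. With~\cite{HMST1}, this gives treewidth $\ell^{\Oh(t^2)}$ in the absence of $K_{\ell,\ell}$. We obtain the optimal dependence on $d$.

\begin{theorem}\label{thm:tw}
For $t\geq4$, every $C_{\geq t}$-free graph of degeneracy $d$ has treewidth at most $24\,t^4(d+1)$.
\end{theorem}

Since $\binom{\ell+t-3}{\ell}\geq t$ for $\ell\geq3$, these three theorems determine both parameters over the whole range, up to a constant factor in the exponent.

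\begin{corollary}
For all $t\geq5$ and $\ell\geq3$, the maximum degeneracy and the maximum treewidth of $C_{\geq t}$-free graphs with no $K_{\ell,\ell}$ subgraph are both $\binom{\ell+t-3}{\ell}^{\Theta(1)}$, with absolute implied constants. For fixed $t$, both are $o(\ell^{t-3})$.
\end{corollary}

Our method also applies to unbalanced bicliques. When the biclique is fixed and $t$ grows, it gives the right exponent up to an additive constant.

\begin{theorem}\label{thm:unbalanced}
Fix $b\geq a\geq2$. Every $C_{\geq t}$-free graph with no $K_{a,b}$ subgraph has degeneracy $\Oh(t^{a+2})$. If $b\geq a^2$, then there are such graphs of degeneracy $\Omega\bigl((t/\log t)^{a-2}\bigr)$.
\end{theorem}

We now place these statements among related results.

\paragraph{Connection 1: Ramsey numbers.}
A graph with no independent set of size $\lfloor t/2\rfloor$ is $C_{\geq t}$-free, so bounding $D(t,\ell)$ includes a Ramsey problem. The binomial coefficient in Theorem~\ref{thm:main} is the Erd\H{o}s--Szekeres bound~\cite{ES} on the Ramsey number $R(\ell+1,t-2)$. The factor of two separating Theorems~\ref{thm:main} and~\ref{thm:lower} is the familiar gap between greedy embedding and random graphs. We do not close it; see Section~\ref{sec:conclusion}.

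\paragraph{Connection 2: induced subdivisions.}
Hunter, Milojevi\'c, Morawski, and Sudakov~\cite{HMMS} recently proved that, for a fixed excluded subgraph $K_{a,b}$, average degree of order $t^{2(a-1)}\log^{7(a-1)}t$ forces an induced subdivision of every $t$-vertex graph. This is nearly optimal for complete graphs when $b$ is large. Theorem~\ref{thm:unbalanced} shows that for cycles the exponent is asymptotically half as large.

Fox, Nenadov, and Pham~\cite{FNP} proposed to replace the excluded biclique with a bound of $1-\eps$ on the density between any two sets of size at least $m$. Under this condition, excluding the induced subdivisions of a fixed graph $H$ gives degeneracy $\Oh_{H,\eps}(m)$~\cite{HMST2}. We work with a variant of their condition, and for cycles we obtain the explicit bound $12t^2m/\eps^{t-4}$ (Theorem~\ref{thm:sparse}).

\paragraph{Organization of the paper.}
The lower bounds are proved in Section~\ref{sec:lower}. Section~\ref{sec:tools} collects the tools for the upper bounds. Theorem~\ref{thm:main} and the upper bound in Theorem~\ref{thm:unbalanced} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:tw} in Section~\ref{sec:tw}.

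\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

All our lower bounds come from one application of the deletion method.

\begin{lemma}\label{lem:random}
Let $t\geq5$ and $a,b\geq2$, and let $\eps,\delta>0$ satisfy $\eps+\delta=1$. Put
\[x\coloneqq\min\bigl\{\eps^{-(t-3)/2},\ \delta^{-(ab-1)/(a+b-1)}\bigr\}.\]
Then some $P_{t-1}$-free graph with no $K_{a,b}$ subgraph has degeneracy at least $\delta x/11-1$.
\end{lemma}

\begin{proof}
We may assume that $n\coloneqq\lfloor x/4\rfloor\geq2$. Take a random graph on $n$ vertices with edge probability $\delta$, and delete every vertex that lies in an induced $P_{t-1}$ or in a copy of $K_{a,b}$.
Condition on a pair $uv$ being an edge. As $P_{t-1}$ has $\binom{t-2}{2}$ non-edges, the probability that $u$ is deleted is at most
\[(t-1)\,n^{t-2}\eps^{\binom{t-2}{2}}+(a+b)\,n^{a+b-1}\delta^{ab-1}\leq\frac{t-1}{4^{t-2}}+\frac{a+b}{4^{a+b-1}}\leq\frac18.\]
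The same holds for $v$. So in some outcome at least $\frac34\delta\binom n2$ edges remain, and the remaining graph has degeneracy at least $\frac38\delta(n-1)\geq\delta x/11-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use Lemma~\ref{lem:random} with $a=b=\ell$, noting that $(\ell^2-1)/(2\ell-1)\geq\ell/2$.
For fixed $t$ and large $\ell$, take $\eps=(t\ln\ell)/\ell\leq1/2$. Then $\delta^{-\ell/2}\geq \ell^{t/2}$, so $x=\eps^{-(t-3)/2}$, and the first bound follows.

For the second bound, let $k=t-3$, $s=\min\{k,\ell\}$, and $y=\sqrt{\max\{k,\ell\}/s}\geq1$. We have
\[B\coloneqq\binom{k+\ell}{\ell}\leq\bigl(e(1+y^2)\bigr)^s\leq(1+y)^{4s}.\]
Take $\eps=1/(1+y)$ if $\ell\geq k$, and $\delta=1/(1+y)$ otherwise. Bernoulli's inequality gives $(1+1/y)^{y^2}\geq1+y$, so $x\geq(1+y)^{s/2}$ in both cases.
In the first case, $\delta x\geq\frac12B^{1/8}$. In the second case $s=\ell\geq3$, so $\delta x\geq(1+y)^{s/6}\geq B^{1/24}$.
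Hence the largest degeneracy $d$ of a $P_{t-1}$-free graph with no $K_{\ell,\ell}$ subgraph satisfies $B^{1/24}\leq22(d+1)$. A triangle shows that $d\geq2$, so $22(d+1)\leq d^7$, and $c=1/168$ works.
\end{proof}

The lower bound in Theorem~\ref{thm:unbalanced} is obtained in the same way. If $b\geq a^2$, then $(ab-1)/(a+b-1)\geq a-1$. For large $t$, take $\delta=(2a\ln t)/(t-3)$. Then $\eps^{-(t-3)/2}\geq t^a$, so $x\geq\delta^{-(a-1)}$, and Lemma~\ref{lem:random} gives degeneracy $\Omega(\delta^{-(a-2)})$.

\section{Auxiliary tools needed in the proof of Theorem~\ref{thm:main}}\label{sec:tools}

\subsection{Basic notions}

We write $[h]=\{1,\ldots,h\}$ and $z^+=\max\{z,0\}$. For a set of vertices $X$, the set $N[X]$ consists of $X$ and all neighbors of its vertices, and $N(X)=N[X]\setminus X$. We abbreviate $N[\{v\}]$ to $N[v]$.
A \emph{measure} on a graph $G$ is a function $\pi\colon V(G)\to[0,1]$ of total mass at most $1$. We write $\pi(X)=\sum_{v\in X}\pi(v)$ and $\langle\pi,w\rangle=\sum_v\pi(v)w(v)$.

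A walk $x_0x_1\ldots x_r$ is \emph{$t$-straight} if $x_i\notin N[x_j]$ whenever $2\leq j-i\leq t-2$.

\begin{lemma}\label{lem:straight}
For $t\geq4$, every $t$-straight walk in a $C_{\geq t}$-free graph is an induced path.
\end{lemma}

\begin{proof}
Otherwise, choose $i,j$ with $j-i\geq2$ and $x_i\in N[x_j]$ so that $j-i$ is minimum. Then $j-i\geq t-1\geq 3$. If $x_i=x_j$, then the pair $i,j-1$ contradicts minimality. So $x_i,\ldots,x_j$ induce a cycle on at least $t$ vertices.
\end{proof}

\subsection{Sparse graphs}

Let $0<\eps<1$ and $m\geq1$ be real numbers. We say that $G$ is \emph{$(\eps,m)$-sparse} if, for every probability measure $\pi$ on $G$ with $\max_v\pi(v)\leq1/m$, at most $m$ vertices $u$ satisfy $\pi(N[u])>1-\eps$. This property passes to induced subgraphs.
The excluded biclique is used only through the following form of the K\H{o}v\'ari--S\'os--Tur\'an argument~\cite{KST}.

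\begin{lemma}\label{lem:kst}
A graph with no $K_{a,b}$ subgraph is $\bigl(\eps,\,2(a+b)(1-\eps)^{-a}\bigr)$-sparse for every $\eps\in(0,1)$.
\end{lemma}

\begin{proof}
Let $\delta=1-\eps$ and $m=2(a+b)\delta^{-a}$. Suppose that $\pi$ is as in the definition and that $U$ is a set of $r>m$ vertices $u$ with $\pi(N[u])>\delta$. Draw $v$ according to $\pi$ and let $Z=|N[v]\cap U|$, so that $\mathbb EZ>\delta r$.
Each $a$-element subset of $U$ is contained in $N[v]$ for at most $a+b-1$ vertices $v$. Therefore
\begin{equation}\label{eq:kst}
\mathbb E\binom Za\Big/\binom ra\leq\frac{a+b-1}{m}<\frac{\delta^a}{2}.
\end{equation}
On the other hand, $\delta r>a$, and the function $z\mapsto\prod_{i=0}^{a-1}(z-i)^+$ is convex and nondecreasing. By Jensen's inequality,
\[\mathbb E\binom Za\Big/\binom ra\geq\prod_{i=0}^{a-1}\frac{\delta r-i}{r-i}=\delta^a\prod_{i=0}^{a-1}\left(1-\frac{i\eps}{\delta(r-i)}\right).\]
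As $\delta^{-a}=(1+\eps/\delta)^a\geq1+a\eps/\delta$, we have $r-a\geq a(\delta^{-a}-1)\geq a^2\eps/\delta$. So the last product is at least $1-\sum_{i<a}i/a^2>1/2$, which contradicts~\eqref{eq:kst}.
\end{proof}

\subsection{Passing to a non-neighborhood}

The next lemma moves a measure into the non-neighborhood of a vertex $u$. The measure grows pointwise by a factor of at most $1/\eps$, and for most $u$ the average of a prescribed function barely drops.

\begin{lemma}\label{lem:thin}
Let $G$ be $(\eps,m)$-sparse, let $\eta>0$, let $\pi$ be a measure on $G$ with $\max_v\pi(v)\leq\eta/m$, and let $w\colon V(G)\to[0,1]$.
Then there are measures $\pi^u$ and numbers $\lambda(u)\geq0$, for $u\in V(G)$, such that $\sum_u\lambda(u)\leq m$ and, for each $u$,
\[\pi^u\leq\pi/\eps,\qquad \pi^u(N[u])=0,\qquad \langle\pi^u,w\rangle\geq\langle\pi,w\rangle-\eta-\lambda(u).\]
\end{lemma}

\begin{proof}
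Let $\sigma^u$ be equal to $0$ on $N[u]$ and to $\pi/\eps$ elsewhere. If $\sigma^u$ has total mass at most $1$, let $\pi^u=\sigma^u$. Otherwise, obtain $\pi^u$ by removing mass from the vertices in increasing order of $w$ until the total is $1$.
For $s\in[0,1]$, the set $A_s=\{v\colon w(v)>s\}$ then satisfies $\pi^u(A_s)=\min\{1,\sigma^u(A_s)\}$.

Let $E_s$ be the set of vertices $u$ with $\sigma^u(A_s)<\pi(A_s)-\eta$. We claim that $|E_s|\leq m$. If $E_s$ is nonempty, then $\pi(A_s)>\eta$, so $\pi$ conditioned on $A_s$ is a probability measure with all values at most $1/m$. Each $u\in E_s$ has $\pi(A_s\setminus N[u])<\eps\pi(A_s)$, so $N[u]$ has conditional measure greater than $1-\eps$. The claim now follows from sparseness.

Since $\pi(A_s)\leq1$, for all $u$ and $s$ we have
\[\pi^u(A_s)\geq\pi(A_s)-\eta-\mathbf 1[u\in E_s].\]
Integrating over $s\in[0,1]$ proves the lemma with $\lambda(u)=\int_0^1\mathbf 1[u\in E_s]\,ds$.
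\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove the following statement, and choose its parameters at the end of the section.

\begin{theorem}\label{thm:sparse}
Let $t\geq4$ and $h=t-3$. Let $G$ be a $C_{\geq t}$-free graph that is $(\eps_j,m_j)$-sparse for each $j\in[h]$. Then $G$ has degeneracy at most $12(t-2)^2M$, where
\[M\coloneqq\max_{j\in[h]}\frac{m_j}{\eps_1\cdots\eps_{j-1}}.\]
\end{theorem}

The outline of the proof is that of Scott, Seymour, and Spirkl~\cite[Section~5]{SSS}. They build long straight walks by repeatedly prepending a vertex, and bound the number of edges by examining when this process stops at each vertex. Their walks are stored in a rooted tree, which is pruned whenever a vertex is prepended.
We replace the tree with a system of real-valued prices on the possible predecessors of a vertex. With Lemma~\ref{lem:thin}, each required non-adjacency then costs a single factor $1/\eps_j$, and all other losses amount to a polynomial in $t$.

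Let $V=V(G)$ and $n=|V|$. Define
\[\theta\coloneqq\frac1{2(h+1)},\qquad\eta\coloneqq\frac\theta h,\qquad\beta_{h+1}\coloneqq0,\qquad\beta_j\coloneqq\frac{h+1}{h}\left(m_j+\frac{\beta_{j+1}}{\eps_j}\right)\quad\text{for }j\in[h].\]
Then $\beta_1\geq\cdots\geq\beta_h$, and
\begin{equation}\label{eq:beta}
\beta_1=\sum_{j=1}^h\Bigl(1+\frac1h\Bigr)^j\frac{m_j}{\eps_1\cdots\eps_{j-1}}\leq(h+1)\Bigl(\bigl(1+\tfrac1h\bigr)^h-1\Bigr)M\leq2(h+1)M.
\end{equation}
The hypotheses pass to induced subgraphs, so it suffices to find one vertex of degree at most $12(h+1)^2M$. By~\eqref{eq:beta}, we may assume that $n>h\beta_1$. We proceed in three steps.

\paragraph{Step 1: certificates.}
A walk $x_0\ldots x_r$ \emph{avoids} a sequence $(u_1,\ldots,u_h)\in V^h$ if $x_i\notin N[u_j]$ whenever $i,j\geq1$ and $i+j\leq h+1$. One should think of $u_j$ as a vertex that will be placed $j$ steps before $x_0$. Since $h+1=t-2$, the following is immediate from the definitions.
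\begin{enumerate}[label=($\ast$)]
\item Suppose that $x_0\ldots x_r$ is $t$-straight and avoids $(u,u_1,\ldots,u_{h-1})$, that $u$ is adjacent to $x_0$, and that $x_0\notin N[u_j]$ for all $j\in[h]$. Then the walk $ux_0\ldots x_r$ is $t$-straight and avoids $(u_1,\ldots,u_h)$.
\end{enumerate}

An \emph{$r$-certificate} for a vertex $v$ consists of functions $c_j\colon V^j\to[0,\infty)$, for $j\in[h]$, with the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{c:budget} For all $j\in[h]$ and $u_1,\ldots,u_{j-1}\in V$, we have $\sum_{u_j\in V}c_j(u_1,\ldots,u_j)\leq\beta_j$.
\item\label{c:walk} If the \emph{price} $\sum_{j=1}^hc_j(u_1,\ldots,u_j)$ of a sequence $(u_1,\ldots,u_h)$ is less than $1$, then the sequence is avoided by some $t$-straight walk $x_0\ldots x_r$ with $x_0=v$.
\end{enumerate}
The zero functions form a $0$-certificate for every vertex. An $r$-certificate is also an $r'$-certificate for each $r'\leq r$.

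Given an $r$-certificate, \ref{c:budget} lets us choose $u_1,\ldots,u_h$ one by one so that $c_j(u_1,\ldots,u_j)\leq\beta_j/n<1/h$ for each $j$. Then \ref{c:walk} and Lemma~\ref{lem:straight} imply that $r<n$.
Thus for each vertex $v$ there is a largest integer $r(v)$ such that $v$ has an $r(v)$-certificate. We fix one such certificate $(c^v_1,\ldots,c^v_h)$, and we let $c^v_{h+1}$ be the zero function on $V^{h+1}$.

\paragraph{Step 2: prepending a vertex.}
The following claim is the core of the proof.

\begin{claim}\label{cl:extend}
Every vertex $u$ has fewer than $M/\eta$ neighbors $v$ such that $r(v)\geq r(u)$ and $c_1^v(u)\leq\theta$.
\end{claim}

\begin{proof}
Let $S$ be the set of these neighbors, and suppose that $|S|\geq M/\eta$. We reach a contradiction by constructing an $(r(u)+1)$-certificate for $u$.

For each $j\in\{0,\ldots,h\}$ and each sequence $(u_1,\ldots,u_j)$, we define a function $w_j\colon V\to[0,1]$ and a measure $\pi_j$. Both depend only on $u_1,\ldots,u_j$. The function $w_j$ vanishes outside $S$, and for $v\in S$ it is given by
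\[w_j(v)\coloneqq\Bigl(1-\sum_{i=1}^{j+1}c_i^v(u,u_1,\ldots,u_{i-1})\Bigr)^{+}.\]
The measure $\pi_0$ is the uniform probability measure on $S$, and we maintain the inequality $\pi_j\leq\pi_0/(\eps_1\cdots\eps_j)$.
For $j\in[h]$, this gives
\[\max_v\pi_{j-1}(v)\leq\frac{\eta}{M\eps_1\cdots\eps_{j-1}}\leq\frac\eta{m_j}.\]
So we may apply Lemma~\ref{lem:thin} to $\pi_{j-1}$ and $w_{j-1}$, with parameters $\eps_j$ and $m_j$. Denote the resulting numbers by $\lambda_j(\cdot)$; they depend on $u_1,\ldots,u_{j-1}$. For each $u_j\in V$, put $\pi_j\coloneqq\pi_{j-1}^{u_j}$ and
\[c_j(u_1,\ldots,u_j)\coloneqq\frac{h+1}{h}\Bigl(\lambda_j(u_j)+\frac1{\eps_j}\sum_{v\in S}\pi_{j-1}(v)\,c^v_{j+1}(u,u_1,\ldots,u_j)\Bigr).\]

We first verify \ref{c:budget}. The measure $\pi_{j-1}$ has mass at most $1$ and does not depend on $u_j$. Hence the sum of $c_j$ over $u_j$ is at most $\frac{h+1}{h}(m_j+\beta_{j+1}/\eps_j)=\beta_j$.

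To verify \ref{c:walk}, fix a sequence $(u_1,\ldots,u_h)$ of price less than $1$.
For $v\in S$, we have $w_j(v)\geq w_{j-1}(v)-c^v_{j+1}(u,u_1,\ldots,u_j)$. Together with Lemma~\ref{lem:thin}, this yields
\begin{align*}
\langle\pi_j,w_j\rangle&\geq\langle\pi_j,w_{j-1}\rangle-\frac1{\eps_j}\sum_{v\in S}\pi_{j-1}(v)\,c^v_{j+1}(u,u_1,\ldots,u_j)\\
&\geq\langle\pi_{j-1},w_{j-1}\rangle-\eta-\frac h{h+1}\,c_j(u_1,\ldots,u_j).
\end{align*}
By the choice of $S$, we have $\langle\pi_0,w_0\rangle\geq1-\theta$. Since $1-\theta-h\eta=h/(h+1)$, summing over $j$ gives
\[\langle\pi_h,w_h\rangle\geq\frac h{h+1}\Bigl(1-\sum_{j=1}^hc_j(u_1,\ldots,u_j)\Bigr)>0.\]
Choose $v\in S$ with $\pi_h(v)>0$ and $w_h(v)>0$.
The first inequality implies that $\pi_j(v)>0$, and hence $v\notin N[u_j]$, for all $j\in[h]$.
The second says that $(u,u_1,\ldots,u_{h-1})$ has price less than $1$ in the certificate of $v$. As $r(v)\geq r(u)$, this sequence is avoided by a $t$-straight walk of length $r(u)$ starting at $v$.
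By~($\ast$), prepending $u$ gives a $t$-straight walk of length $r(u)+1$ that avoids $(u_1,\ldots,u_h)$, as required.
\end{proof}

\paragraph{Step 3: counting the edges.}
Label the ends of each edge as $u$ and $v$ so that $r(u)\leq r(v)$. Charge the edge to $u$ if $c_1^v(u)\leq\theta$, and to $v$ otherwise.
Each vertex receives fewer than $M/\eta$ charges of the first kind, by Claim~\ref{cl:extend}, and at most $\beta_1/\theta$ of the second kind, by~\ref{c:budget}. Using~\eqref{eq:beta}, we get
\[|E(G)|\leq\bigl(2h(h+1)+4(h+1)^2\bigr)Mn\leq6(h+1)^2Mn.\]
Thus $G$ has a vertex of degree at most $12(h+1)^2M$, and Theorem~\ref{thm:sparse} is proved.\qed

\bigskip

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the upper bound in Theorem~\ref{thm:unbalanced}]
Take all $\eps_j$ equal to the same $\eps\in(0,1)$. By Lemma~\ref{lem:kst} and Theorem~\ref{thm:sparse}, a $C_{\geq t}$-free graph with no $K_{a,b}$ subgraph has degeneracy at most
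\begin{equation}\label{eq:general}
24\,t^2(a+b)\,\eps^{-(t-4)}(1-\eps)^{-a}.
\end{equation}
For $\eps=1-1/t$, this is at most $24e(a+b)\,t^{a+2}$, which proves the upper bound in Theorem~\ref{thm:unbalanced}.

Now let $a=b=\ell$, $k=t-4\geq1$, and $\eps=k/(k+\ell)$. The inequalities $\sqrt{2\pi p}\,(p/e)^p\leq p!\leq e\sqrt p\,(p/e)^p$ give
\[\eps^{-k}(1-\eps)^{-\ell}=\frac{(k+\ell)^{k+\ell}}{k^k\ell^\ell}\leq3\sqrt k\binom{k+\ell}{\ell}.\]
Since $\ell\binom{k+\ell}{\ell}\leq(k+1)\binom{k+\ell+1}{\ell}$, the first bound of Theorem~\ref{thm:main} follows from~\eqref{eq:general}.

For the second bound, let $\eps_j=\eps\coloneqq(\ln\ell)/(4\ell)$ for $j<h$, and let $\eps_h=1/(\ell+1)$. Lemma~\ref{lem:kst} provides $m_j\leq4\ell e^{2\eps\ell}=4\ell^{3/2}\leq11\ell/\eps$ for $j<h$, and $m_h\leq4e\ell\leq11\ell$. Hence $M\leq11\ell\,\eps^{-(t-4)}$, and Theorem~\ref{thm:sparse} finishes the proof.
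\end{proof}

\section{Treewidth of \texorpdfstring{$C_{\geq t}$}{C>=t}-free graphs}\label{sec:tw}

In this section we prove Theorem~\ref{thm:tw}. We find many small connected sets, join them pairwise by short paths that are evenly spread over the graph, and pick a random cycle in this structure. The last step adapts the random choice of branch sets of a clique minor in~\cite[Section~3]{BBPRTW}.

Let $G$ be a $C_{\geq t}$-free graph of degeneracy $d$. We repeatedly use the following observation.

\begin{lemma}\label{lem:bypass}
Let $P$ be an induced path in $G$ with at least $t-1$ vertices, and let $I$ be the set of its internal vertices. Then every walk between the ends of $P$ contains a vertex of $N[I]$ other than these ends.
\end{lemma}

\begin{proof}
Otherwise, a shortest walk violating the statement forms with $P$ an induced cycle on at least $t$ vertices.
\end{proof}

Put $q=4t^3(d+1)$ and $k=2tq$, and suppose for contradiction that $G$ has treewidth greater than $3k=24t^4(d+1)$.
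We use the standard relation between treewidth and balanced separators (see, e.g.,~\cite{Reed}): since the treewidth exceeds $3k$, there is a set $W\subseteq V(G)$ such that, whenever $|X|\leq k$, some component of $G-X$ contains more than half of $W$.
Call a set \emph{heavy} if it contains more than half of $W$, and let $B(X)$ be the vertex set of the heavy component of $G-X$. Any two heavy sets intersect, so $B(X')\subseteq B(X)$ when $X\subseteq X'$.

The first claim is a known variant of the Gy\'arf\'as path argument (see~\cite{GLPPR}). We include a proof.

\begin{claim}\label{cl:gyarfas}
If $|X|\leq k$, then there is a connected set $Q\subseteq B(X)$ with $|Q|\leq t$ such that $B(X)\setminus N[Q]$ contains no connected heavy set.
\end{claim}

\begin{proof}
We work in the graph induced by $C_0\coloneqq B(X)$, and start with any $v_1\in C_0$.
Given $v_1,\ldots,v_r$, let $C_r$ be the heavy component of $C_0\setminus N[\{v_1,\ldots,v_r\}]$, if there is one. Then $C_r$ is a component of $C_{r-1}\setminus N[v_r]$. As $C_{r-1}\cup\{v_r\}$ is connected, some neighbor $v_{r+1}\in C_{r-1}$ of $v_r$ has a neighbor in $C_r$.
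The process ends with an induced path $v_1\ldots v_r$ for which $C_r$ does not exist. Let $Q$ consist of the last $\min\{r,t\}$ vertices of this path.

Suppose that $C\subseteq C_0\setminus N[Q]$ is connected and heavy, so that $r>t$. The set $C$ meets $C_{r-1}$, and it is not contained in $C_{r-1}$, because $C_r$ does not exist. Hence some $y\in C\setminus C_{r-1}$ has a neighbor in $C_{r-1}$.
This vertex lies outside the path and is adjacent to one of $v_1,\ldots,v_{r-1}$. Let $v_i$ be its last neighbor on the path; then $i\leq r-t$. The ends of the induced path $yv_i\ldots v_r$ are joined through $C_{r-1}$, which contradicts Lemma~\ref{lem:bypass}.
\end{proof}

For $i=1,\ldots,q$, let $Q_i$ be given by Claim~\ref{cl:gyarfas} for $X=Q_1\cup\cdots\cup Q_{i-1}$. These sets are pairwise disjoint, and their union $X_0$ has size at most $tq$.
For $i\neq j$, an \emph{$ij$-link} is a path in $G-X_0$, possibly with one vertex, from $N(Q_i)$ to $N(Q_j)$.
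If $X\supseteq X_0$ and $|X|\leq k$, then $B(X)$ meets $N(Q_i)$ for every $i$, by the choice of $Q_i$. So $G-X$ contains an $ij$-link. We show that the link can be chosen short.

\begin{claim}\label{cl:short}
If $X\supseteq X_0$ and $|X|\leq3tq/2$, then $G-X$ contains an $ij$-link with at most $t$ vertices.
\end{claim}

\begin{proof}
Suppose not, and let $p=2dt+2$. For $s=1,\ldots,p$, let $R_s$ be a shortest $ij$-link in $G-(X\cup S_1\cup\cdots\cup S_{s-1})$, and let $S_s$ be the set of its first $t$ vertices. These links exist, because $(p-1)t\leq tq/2$.

Let $s<s'$, write $R_{s'}=z_0z_1\ldots$, and put $I=\{z_1,\ldots,z_{t-3}\}$. As $R_{s'}$ is a shortest link, it is induced, and $I$ has no neighbors in $Q_i\cup Q_j$.
There is a walk from $z_0$ through $Q_i$, $R_s$, and $Q_j$, and then backwards along $R_{s'}$ to $z_{t-2}$. By Lemma~\ref{lem:bypass}, some vertex $y$ of $R_s$ belongs to $N[I]$.
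The link $R_s$ is shortest in a graph that contains $R_{s'}$, so $y$ is among its first $t-1$ vertices. Thus $y\in S_s$, and there is an edge between the disjoint sets $S_s$ and $S_{s'}$.

Consequently, the $pt$ vertices of $S_1\cup\cdots\cup S_p$ span at least $\binom p2>dpt$ edges. This is impossible in a graph of degeneracy $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Consider the pairs $i<j$ in $[q]$ one at a time. For each, choose an $ij$-link with at most $t$ vertices that avoids all vertices already used by $q$ links. There are at most $t\binom q2/q\leq tq/2$ such vertices, so Claim~\ref{cl:short} applies. Denote the vertex set of the chosen link by $L_{ij}=L_{ji}$, and let $L_{ii}=\emptyset$.

Choose $i_1,\ldots,i_t\in[q]$ independently and uniformly at random, and put $Y_s=Q_{i_s}\cup L_{i_si_{s+1}}$, where $s$ is taken modulo $t$.
Each $Y_s$ is connected, has at most $2t$ vertices, and meets $N[Y_{s+1}]$. A vertex of $X_0$ lies in one set $Q_i$, and any other vertex lies in at most $q$ links. So every vertex belongs to $Y_s$ with probability at most $2/q$.

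Orient $G$ so that all outdegrees are at most $d$. If $s,s'$ are distinct and not cyclically consecutive, then $Y_s$ and $Y_{s'}$ are independent. The probability that $Y_{s'}$ contains a vertex of $Y_s$, or an outneighbor of such a vertex, is therefore at most $2t(d+1)\cdot2/q=1/t^2$.
There are fewer than $t^2$ ordered pairs $(s,s')$. So we can fix an outcome in which $Y_s\cap N[Y_{s'}]=\emptyset$ for all these pairs.

Let $P$ be a shortest path in $G[Y_2\cup\cdots\cup Y_t]$ from $Y_2\cap N[Y_1]$ to $Y_t\cap N[Y_1]$. It is induced. It has at least $t-1$ vertices, since along each of its edges the index of the set changes by at most one.
No internal vertex of $P$ lies in $N[Y_1]$, because such a vertex would belong to $Y_2\cup Y_t$, contrary to the choice of $P$. The ends of $P$ are joined through $Y_1$, which contradicts Lemma~\ref{lem:bypass}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

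For fixed $t$, the exponent of $\ell$ now lies between $(t-3)/2$ and $t-3$, and it is the same for degeneracy and treewidth. We were not able to determine it, even asymptotically in $t$.

\begin{problem}
Determine $\displaystyle\limsup_{\ell\to\infty}\frac{\log D(t,\ell)}{\log\ell}$ up to a factor of $1+o(1)$ as $t\to\infty$.
\end{problem}

A substantially better upper bound would have consequences in Ramsey theory. Suppose that $F$ has no complete $r$-partite subgraph with parts of size $s$, and that its complement $G$ has no $K_{\ell,\ell}$ subgraph.
Then $G$ is $C_{\geq r(s+1)}$-free. By the Erd\H{o}s--Stone theorem, its degeneracy is linear in $|V(F)|$. Hence $|V(F)|=\Oh_{r,s}\bigl(D(r(s+1),\ell)\bigr)$.
Greedy embedding bounds $|V(F)|$ by $\ell^{(r-1)s+\Oh(1)}$. For any constant $\gamma>0$, a bound $D(t,\ell)\leq\ell^{(1-\gamma)t}$ would improve this exponent by a constant factor for large $r$ and $s$, and we know of no method that does so.

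In the other direction, Brada\v{c}~\cite{Bradac} recently proved that the Erd\H{o}s--Szekeres exponent is the correct one for off-diagonal Ramsey numbers of cliques. It would be interesting to know whether a similar construction can exclude a path and a biclique.

\end{document}
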